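# On the Number of Questions Needed for Nearly Optimal Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search tree uses yes/no questions to identify an element of $\{1,\dots,n\}$ drawn from a known distribution. If all questions are allowed, the expected number asked need not exceed the entropy plus $1$. How short can a fixed list of allowed questions be, if this guarantee is to hold for every distribution? Dagan, Filmus, Gabizon and Moran placed the answer between $n$ and $2n-3$. We prove that it is $n+O(\log^2 n)$. More generally, for entropy plus any fixed integer $k\ge1$, it is $(k!\,n)^{1/k}+O(\log^2 n)$. We also show that $O(n^{1/r})$ questions suffice to come within a fixed $r\in(0,1)$ of the cost of a Huffman tree, where the previous exponent was $16/r$. The proofs build on a method of Chrobak, Golin, Munro and Young, which converts a tree into a random tree that handles unsuccessful searches.

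## 1 Introduction

The game of Twenty Questions is a basic model of searching. An element $x\in[n]=\{1,\dots,n\}$ is drawn from a known distribution $\mu$, and must be identified by questions of the form "is $x\in Q$?". A strategy is a binary tree, and its cost is the expected number of questions asked. Huffman's algorithm [12] finds the minimum cost $\mathrm{Opt}(\mu)$, which lies between the entropy $H(\mu)$ and $H(\mu)+1$.

A Huffman tree may use any of the $2^n$ questions, whereas a data structure has only a limited repertoire. Gilbert and Moore [10] showed that less-than comparisons achieve cost $H(\mu)+2$. Dagan, Filmus, Gabizon and Moran [5, 6] asked how small the repertoire can be. In their terminology, a family of questions has *redundancy* at most $r$ if every $\mu$ has a tree of cost at most $H(\mu)+r$ that uses only this family. *Prolixity* is defined in the same way, with $\mathrm{Opt}(\mu)$ in place of $H(\mu)$. The minimum sizes of such families are denoted $u^H(n,r)$ and $u^{\mathrm{Opt}}(n,r)$.

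The least possible redundancy is $1$. Dagan et al. proved that less-than and equality tests together attain it. All $n$ equality tests are necessary, because an element of probability close to $1$ must be identified by the first question. Thus
$$n\le u^H(n,1)\le 2n-3,$$
and their work leaves open whether $u^H(n,1)/n$ converges, and to what. For integers $k\ge 1$ they proved $\frac1e kn^{1/k}\le u^H(n,k)\le 2kn^{1/k}$. For $0<r<1$ they showed that $u^{\mathrm{Opt}}(n,r)$ lies roughly between $(rn)^{1/(4r)}$ and $(rn)^{16/r}$. We know of no later improvement of these bounds.

*Our contribution.* The main result is a gap bound (Theorem 2 in Section 3). Let $s$ be a power of two and fix $\varepsilon>0$. Then the sets of size at most $s$, together with only $O(\log^2 n)$ other questions, have prolixity at most $\frac1{2s}+\varepsilon$. It follows that $u^{\mathrm{Opt}}(n,r)=O(n^{1/r})$ for fixed $r\in(0,1)$. Section 5 shows that the constant $\frac1{2s}$ is tight. It also shows that, for a sequence of intervals of $r$ approaching $0$, the exponent we obtain is within $1$ of the best possible.

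*Application to entropy bounds.* In Section 4 we use the case $s=1$ to find the asymptotics of $u^H(n,r)$ for every fixed $r\ge1$. With $k=\lfloor r\rfloor$,
$$u^H(n,r)=(k!\,n)^{1/k}+O(\log^2n).$$
In particular, $u^H(n,1)/n$ converges to $1$.

*Unsuccessful searches.* Our starting point is the work of Chrobak, Golin, Munro and Young [3] on two-way comparison trees. They convert a tree that only reports unsuccessful searches into a random tree that locates them. The conversion works bottom-up, offsets inserted nodes by local rearrangements, one of them random, and is analyzed through the expected depth of each query.

We use this method in a different setting. A short list of random questions can reproduce any tree on a bounded number of likely elements, which play the role of keys. But it cannot keep the many unlikely elements out of the keys' leaves. A random conversion (Claim 3) creates places where the searches for these non-keys can end.

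*Other gap bounds.* Gill and Wu [11] allow arbitrary questions but require each game to end with a "yes". They show that this costs at most $\frac12$ more than a Huffman tree, and deduce a bound of $H(\mu)+1$. Their result is the closest precursor of our conversion for $s=1$, but does not concern the number of available questions. For prolixity $0$, exponentially many questions are needed [5, 6], and Filmus and Mehalel [7] characterized the growth rate.

## 2 Preliminaries

Throughout, $n\ge3$ and logarithms are binary. Implicit constants may depend on the fixed parameters $\varepsilon$, $r$ and $s$. For weights $w_x$ we write $w(S)=\sum_{x\in S}w_x$.

A *question* is a subset of $[n]$, and $\mathcal S_s$ is the family of nonempty questions of size at most $s$. In all our trees, each internal node has two children. In a search tree each internal node also holds a question, which directs a search to its yes-child or its no-child. A *tree for* $S\subseteq[n]$ is a search tree in which distinct elements of $S$ reach distinct leaves. We allow nodes that no element of $S$ reaches, as they can be spliced out without increasing any depth. A tree for $\mu$ is a tree for its support, and its cost is $\sum_x\mu_x\,\mathrm{depth}(x)$.

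By Kraft's theorem, nonnegative integers $d_1,\dots,d_j$ are the leaf depths of some tree exactly when $\sum_i2^{-d_i}=1$.

The following lemma supplies our additional questions. They behave as prescribed on a few elements and divide the remaining weight in a prescribed ratio. The net argument and the block decomposition in the proof are standard in compressed sensing [2, 13].

**Lemma 1.** *For integers $K\ge2$ and $t\ge1$ there is a family $\mathcal R$ of $O_K(t\log n)$ questions with the following property. Let $A\subseteq B\subseteq[n]$ with $|B|\le K$, let $\theta\in\{\frac1K,\dots,\frac{K-1}K\}$, and let $v$ be a nonnegative vector indexed by $[n]\setminus B$. Then some $Q\in\mathcal R$ satisfies $Q\cap B=A$ and*
$$\big|\,v(Q\setminus B)-\theta\|v\|_1\big|\le2\|v\|_2+2\|v\|_1/\sqrt t .$$

*Proof.* Let $J=\lceil(K+t+1)\ln(5n)\rceil$. For each $\theta$, draw $8JK^K$ independent sets, each containing every element independently with probability $\theta$.

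There are at most $K(2n+1)^K\le(5n)^K$ triples $(\theta,A,B)$. Fix one. The expected number of sets drawn for $\theta$ with $Q\cap B=A$ is at least $8J$. By Chernoff's bound there are at least $J$ of them, except with probability $e^{-J}$. Condition on all intersections with $B$, and let $Q_1,\dots,Q_J$ be the first $J$ such sets. On vectors indexed by $[n]\setminus B$, define the seminorm
$$\|u\|_*=\frac1J\sum_{i=1}^J\Big|\sum_xu_x\big(\mathbf 1[x\in Q_i]-\theta\big)\Big|.$$
Fix $u$ with $\|u\|_2=1$. If the absolute values are replaced by fixed signs, Hoeffding's inequality shows that the expression exceeds $1$ with probability at most $e^{-2J}$. Hence $\Pr[\|u\|_*>1]\le2^Je^{-2J}\le e^{-J}$.

For each nonempty set of at most $t$ coordinates, take a $\frac12$-net of its unit sphere with at most $5^t$ points. Since $(5n)^K(1+(5n)^t)e^{-J}<1$, there is an outcome in which, for every triple, the sets $Q_i$ exist and all net points have seminorm at most $1$. Let $\mathcal R$ be this outcome. The maximum $\lambda$ of the seminorm on any one of the spheres satisfies $\lambda\le1+\lambda/2$. So $\|u\|_*\le2\|u\|_2$ whenever $u$ has at most $t$ nonzero entries.

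Now sort the entries of $v$ in non-increasing order and cut them into blocks of $t$, writing $v=v^1+v^2+\cdots$. Then $\|v^{j+1}\|_2\le\|v^j\|_1/\sqrt t$, so $\|v\|_*\le2\|v\|_2+2\|v\|_1/\sqrt t$. Some $Q_i$ does at least as well as this average. ∎

## 3 The Gap Bound

**Theorem 2.** *Fix $\varepsilon\in(0,1]$. There is a family $\mathcal R$ of $O(\log^2n)$ questions such that, for every $s\in\{1,2,4,\dots\}$, the family $\mathcal R\cup\mathcal S_s$ has prolixity at most $\frac1{2s}+\varepsilon$.*

*Proof.* Given $\mu$, we construct a random tree of expected cost at most $\mathrm{Opt}(\mu)+\frac1{2s}+\varepsilon$. Some outcome then has at most this cost.

We first explain the idea. Each element $x$ has a budget of $\ell_x$ questions, initially about its depth in a Huffman tree, and a weight $2^{-\ell_x}$. While most of the weight lies on light elements, we halve it with a question from $\mathcal R$. (Dagan et al. [5] also halve dyadic weights and treat heavy and light elements separately.) The halving is inexact, so elements occasionally receive extra budget, which we record as a *fine*. A potential function shows that the fines are governed by the squares of the errors. Once heavy elements carry half of the weight, we treat them as keys and finish all their searches with one tree, produced by the following conversion.

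**Conversion algorithm.** Consider trees that have no questions yet, and whose leaves are of two kinds, *keys* and *blanks*. A tree, or its root, is *open* if the tree contains a blank, and *closed* otherwise.

**Claim 3.** *Let $U$ be a tree of height $g\ge1$ with a blank at depth $g$. There is a random tree $U'$, whose leaves are those of $U$ and some new blanks, such that:*

1. *every closed subtree of $U'$ has at most $s$ leaves;*
2. *the blanks of $U$ keep their depths, and $U'$ has height at most $g+1$;*
3. *the depth of each key increases by at most $\frac1{2s}$ in expectation.*

*Proof.* We build forests $\mathcal F_g,\dots,\mathcal F_0$. Forest $\mathcal F_g$ consists of the leaves of $U$ of depth $g$. To obtain $\mathcal F_{d-1}$, we modify some trees of $\mathcal F_d$, join all its trees in pairs under new roots, and add the leaves of $U$ of depth $d-1$. Thus $\mathcal F_d$ has as many trees as $U$ has nodes of depth $d$. This number is even for $d\ge1$, and $U'$ is the single tree of $\mathcal F_0$. Apart from the modifications, every leaf ends at its original depth. Each forest has an open tree, because $\mathcal F_g$ does.

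We maintain the following invariant. *The closed trees of $\mathcal F_d$ have at most $s$ leaves each, and can be listed so that no leaf is deeper than any leaf of a later tree.*

Call a closed tree *small* if it has at most $s/2$ leaves, *full* if it has exactly $s$, and *medium* otherwise. A medium or full tree has a leaf of depth at least $\log s$. In any later tree, all leaves then have depth at least $\log s$. As there are at most $s$ of them, Kraft's theorem shows that this later tree is full and perfectly balanced. So there is at most one medium tree. If there is one, it precedes all full trees, and they are all perfectly balanced.

To *split* a key means to replace it by a node whose children are that key and a new blank. The trees are paired as follows.

- **(a)** Join the small trees in consecutive pairs, leaving at most one.
- **(b)** Join the full trees in pairs, leaving at most one. In each pair, split one of the $2s$ keys, chosen uniformly.
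- **(c)** At most three closed trees are left over. If $\mathcal F_d$ has at least that many open trees, join each leftover to one of them, and pair the remaining open trees of $\mathcal F_d$ arbitrarily.
- **(d)** Otherwise, by parity, $\mathcal F_d$ has one open tree and there are three leftovers: a small tree $P_1$, a medium tree $P_2$, and a perfectly balanced full tree $P_3$. Select a uniform key of $P_2$ with probability $\frac14$, and a uniform key of $P_3$ otherwise. Independently, with probability $\frac1{2s}$, exchange $P_1$ with one of the two subtrees of the root of $P_3$, chosen uniformly. Each of the three resulting trees has at most $s$ keys. Split the selected key. There are now two open and two closed trees, and we join each closed one to an open one.

The closed trees of $\mathcal F_{d-1}$ are the newly added keys, which we list first, and the results of (a). So the invariant is preserved, and property 1 holds.

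Every key involved in (b) or (d) ends up in an open tree, and open trees are never modified afterwards. Thus each key takes part in at most one random step, and moves down at most one level. This gives property 2.

In (b), the expected increase in the depth of a key is $\frac1{2s}$. In (d), it is $\frac1{2s}$ for a key of $P_1$ and at most $\frac14\cdot\frac2s=\frac1{2s}$ for a key of $P_2$. A key of $P_3$ is split with probability $\frac3{4s}$, and the exchange raises it one level with probability $\frac1{4s}$. The net increase is again $\frac1{2s}$, which proves property 3. ∎

**Parameters.** Let
$$m=\lceil2/\varepsilon\rceil,\qquad\gamma=2^{-m-2}\le\tfrac1{16},\qquad C=108/\gamma^2 .$$
For an integer $h\ge1$, put $g=4h$, $\delta=2^{-g}$ and $\kappa=40(g+1)2^{-h}$. Fix $h$, depending only on $\varepsilon$, so large that
$$(5h+1)2^{-h}\le\gamma/8\qquad\text{and}\qquad\kappa+4C\delta\le\gamma\varepsilon/4.\tag{1}$$
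Let $K=2^g$, $L=\lceil\log(n/\gamma)\rceil$ and $t=KL$. Take $\mathcal R$ from Lemma 1. It has $O(\log^2n)$ questions and does not depend on $\mu$.

Suppose the elements of a set $S$ have integer budgets $\ell_x\ge0$. Write $w_x=2^{-\ell_x}$, and call $W=w(S)$ the *load*. An element is *heavy* if $\ell_x\le g$, and *light* otherwise. Let $B$ be the set of heavy elements.

If $W\le1$ then $|B|\le K$. In that case, for any $A\subseteq B$, $Y\subseteq S\setminus B$ and $\theta\in[0,1]$, there is $Q\in\mathcal R$ with $Q\cap B=A$ and
$$|w(Q\cap Y)-\theta w(Y)|\;\le\;\rho+2\Big(\sum_{x\in Y}w_x^2\Big)^{1/2}+2\sqrt{W/t}\;\le\;5\sqrt\delta .\tag{2}$$
Here $\rho=0$ if $\theta=\frac12$, and $\rho=\delta$ otherwise. This is Lemma 1, applied to $w$ restricted to $Y$, with $\theta$ rounded to the nearest permitted value.

**Main algorithm.** The procedure $\mathrm{Build}(S,\ell)$ requires load at most $\frac54$ and returns a tree for $S$. Fines are used only in the analysis.

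1. If $|S|\le1$, return a leaf.

2. *Rescale.* If $W>1-\gamma$, increase every budget by $1$ and fine every element $1$. If $W\le\frac14$, repeatedly decrease every budget by $1$ until $W>\frac14$. From here on, $\ell,w,W,B$ refer to the new budgets. Thus $\frac14<W\le1-\gamma$, and all budgets are positive. Let $a=w(B)$.

3. *If $a<W/2$, halve.* Ask the question given by (2) for $A=B$, $Y=S\setminus B$ and $\theta=(W/2-a)/(W-a)$. Recurse on both parts of $S$ with budgets $\ell-1$.

4. *If $a\ge W/2$, convert.* Let $E=\lceil2^h(1-a)\rceil-1$. By (1) we have $E\ge1$. Also, $1-a-E2^{-h}$ is a positive multiple of $\delta$. So there is a tree $U$ with a key at depth $\ell_x$ for each $x\in B$, with $E$ blanks at depth $h$, called *exits*, and with its remaining leaves (at least one) being blanks at depth $g$. Convert $U$ into $U'$ by Claim 3.

   Assign questions to $U'$ from the top down. For a node $N$, let $B_N$ be the set of keys and $E_N$ the number of exits in its subtree. Let $Y_N$ be the set of light elements that reach $N$.

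   - If $N$ has a closed child $N'$, make $N'$ the yes-child and ask $B_{N'}\in\mathcal S_s$.
   - Otherwise, make either child $N'$ the yes-child. Ask the question given by (2) for $A=B_{N'}$, $Y=Y_N$ and $\theta=E_{N'}/E_N$, taking $\theta=0$ if $E_N=0$.

   Replace each exit $N$ by $\mathrm{Build}(Y_N,\ell-h)$, and every other blank $N$ by $\mathrm{Build}(Y_N,\ell)$. The elements reaching these other blanks are called *strays*, and each is fined $g+1$.

*Correctness of the algorithm.* In Step 4, each key reaches its own leaf. A light element starts at the root, which is open, and never enters a closed node, so it reaches a blank. Correctness therefore follows by induction on $|S|$ from the next claim.

**Claim 4.** *Every recursive call is on a proper subset of $S$, with nonnegative budgets and load at most $\frac54$. Moreover:*

- *In Step 3, the two calls have loads $W\pm z$, where $z^2\le36V$ for $V=\sum_{x\in S}\big(\min(w_x,\delta)^2+w_x/t\big)$.*
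- *In Step 4, the call at each exit has load at most $W$, and the strays have total weight at most $5\cdot2^{-h}$.*

*Proof.* The budgets stay nonnegative because $\ell_x\ge1$ in Step 3, and light elements have $\ell_x>g>h$ in Step 4.

In Step 3 we have $a+\theta w(Y)=W/2$, so $|z|/2$ is the left side of (2). If $B$ is empty, then $\theta=\frac12$ and $\rho=0$. Thus $\rho^2\le|B|\delta^2$ in all cases, and Cauchy–Schwarz gives $(z/2)^2\le(1+4+4)V$. Since $V\le2\delta$, condition (1) gives $|z|<\frac14$. Both loads therefore lie strictly between $0$ and $\frac54$. In particular, both parts are nonempty.

In Step 4 the set $B$ is nonempty, so all calls are on proper subsets. Whenever $E_N>0$, each child $N'$ of $N$ satisfies
$$w(Y_{N'})\le w(Y_N)\,E_{N'}/E_N+5\cdot2^{-2h}.\tag{3}$$
If both children are open, this follows from (2). If one is closed, it receives no light elements and its sibling contains all $E_N$ exits.

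Applying (3) along a path of length $h$, we see that an exit receives weight at most $(W-a)/E+5h2^{-2h}$. Put $c=E2^{-h}$, so that $1-a-2^{-h}\le c\le1$. As $a>\frac18$,
$$Wc-(W-a)\ge a(1-W)-2^{-h}\ge\gamma/8-2^{-h}\ge5h2^{-h}.$$
Hence the load of the call at an exit is at most $(W-a)/c+5h2^{-h}\le W$.

Each stray passes at some point from a node with $E_N>0$ to a child with no exits. Such nodes $N$ have depth less than $h$, so there are fewer than $2^h$ of them, and each has at most one such child. By (3), the strays weigh at most $5\cdot2^{-h}$ in total. ∎

*Cost estimate.* Let $f_x$ be the total fine of $x$ in $\mathrm{Build}(S,\ell)$, including all recursive calls. With $\ell_x$ denoting the input budget, we have
$$\mathbb E[\mathrm{depth}(x)]\le\ell_x+\mathbb E[f_x]+\tfrac1{2s}.\tag{4}$$
This follows by induction on $|S|$. Every increase of a budget is matched by a fine. When $x$ is passed to a recursive call, the number of questions just asked is at most the decrease of its budget plus its fine. When $x$ is a key in Step 4, its search ends there, and Claim 3 applies.

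To bound the fines, define
$$F(y)=\frac3{\gamma^2}\max(0,\;y-1+2\gamma)^2,\qquad\psi(l)=\kappa+C\sum_{j=1}^{l}\Big(2^j\min(2^{-j},\delta)^2+\frac1t\Big),$$
$$\Phi(S,\ell)=F(W)+\sum_{x\in S}w_x\psi(\ell_x).$$
Both $F$ and $\psi$ are non-decreasing, and $F$ vanishes on $[0,1-2\gamma]$, which contains $[0,\frac78]$. Also $\psi(l+1)-\psi(l)\le2C\delta\le1$.

**Claim 5.** *For every outcome of the random choices, $\sum_{x\in S}w_xf_x\le\Phi(S,\ell)$.*

*Proof.* We use induction on $|S|$, the case $|S|\le1$ being trivial. In Cases 1 and 2, we assume that Step 2 changes nothing.

*Case 1: Step 3 is executed.* The function $3y^2/\gamma^2-F(y)$ is convex, so
$$\tfrac12\big(F(W+z)+F(W-z)\big)\le F(W)+3z^2/\gamma^2\le F(W)+CV.$$
The definition of $\psi$ gives $\sum_xw_x\big(\psi(\ell_x)-\psi(\ell_x-1)\big)=CV$. Weights are doubled in the two calls, so by induction
$$\sum_xw_xf_x\le F(W)+CV+\sum_xw_x\psi(\ell_x-1)=\Phi(S,\ell).$$

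*Case 2: Step 4 is executed.* Weights are multiplied by $2^h$ in the call at an exit $N$. By induction and Claim 4, this call contributes at most $2^{-h}F(W)+\sum_{x\in Y_N}w_x\psi(\ell_x)$. There are fewer than $2^h$ exits. The call at any other blank $N$ has load at most $5\cdot2^{-h}$, where $F$ vanishes, so it contributes at most $\sum_{x\in Y_N}w_x\psi(\ell_x)$. The fines imposed on the strays in this step contribute at most
$$5(g+1)2^{-h}=\kappa/8\le\kappa a\le\sum_{x\in B}w_x\psi(\ell_x).$$
The keys are not fined. These bounds sum to at most $\Phi(S,\ell)$.

*Case 3: Step 2 changes the budgets.* Cases 1 and 2 apply to the new budgets. If the budgets were decreased by $i$, the new load is at most $\frac12$, so
$$\sum_xw_xf_x\le2^{-i}\Phi(S,\ell-i)=\sum_xw_x\psi(\ell_x-i)\le\Phi(S,\ell).$$
If they were increased, then $F(W)\ge3\ge2W$ and $F(W/2)=0$, so
$$\sum_xw_xf_x\le W+2\Phi(S,\ell+1)\le2W+\sum_xw_x\psi(\ell_x)\le\Phi(S,\ell).$$
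This proves the claim. ∎

It remains to choose the initial budgets. Let $S$ be the support of $\mu$, and let $T^*$ be an optimal tree for $\mu$ with $|S|$ leaves. By (1), $m\le K$. So if $|S|\le m$, each question of $T^*$ agrees on $S$ with a question of $\mathcal R$, and we are done.

Otherwise, start with the root of $T^*$ and, $m-1$ times, replace an internal node by its two children. This yields $m$ disjoint subtrees whose roots have depth less than $m$. One of them has probability at most $1/m$. Let $d_x$ be the depth of $x$ in $T^*$, increased by $1$ if $x$ lies in that subtree. Then $\sum_x\mu_xd_x\le\mathrm{Opt}(\mu)+\varepsilon/2$ and $\sum_x2^{-d_x}\le1-2^{-m}=1-4\gamma$. Set
$$\ell_x=\min\Big\{d_x,\ \Big\lceil\log\frac1{\gamma(\mu_x+1/n)}\Big\rceil\Big\}.$$
Then $\ell_x\le L$ and $\mu_x\le2w_x/\gamma$. Also $w_x\le2^{-d_x}+\gamma(\mu_x+1/n)$, so $W\le1-2\gamma$ and $F(W)=0$. Since $\sum_{j\ge1}2^j\min(2^{-j},\delta)^2\le3\delta$ and $L/t=\delta$, we get
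$$\Phi(S,\ell)\le\psi(L)\le\kappa+4C\delta\le\gamma\varepsilon/4.$$
By (4) and Claim 5, the expected cost of $\mathrm{Build}(S,\ell)$ is at most
$$\sum_x\mu_x\ell_x+\frac2\gamma\,\Phi(S,\ell)+\frac1{2s}\;\le\;\mathrm{Opt}(\mu)+\varepsilon+\frac1{2s}.$$
Theorem 2 follows. ∎

If $s$ is the largest power of two not exceeding $1/r$, then $\frac1{2s}<r$. This gives the following corollary.

**Corollary 6.** *Fix $r\in(0,1)$, and let $s=2^{\lfloor\log(1/r)\rfloor}$. Then $u^{\mathrm{Opt}}(n,r)\le|\mathcal S_s|+O(\log^2n)=O(n^{s})$, which is $O(n^{1/r})$.*

## 4 Application To Entropy Bounds

We use two published results. Gallager [8] proved that $\mathrm{Opt}(\mu)\le H(\mu)+\max_x\mu_x+0.087$. A *$k$-SAT function* is a disjunction of clauses, each a conjunction of $k$ literals on distinct variables. Balogh, Dong, Lidický, Mani and Zhao [1] proved that, for fixed $k\ge2$, the number of $k$-SAT functions on $M$ variables is $(1+o(1))2^{M+\binom Mk}$.

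**Theorem 7.** *Fix $r\ge1$ and let $k=\lfloor r\rfloor$. For all sufficiently large $n$,*
$$(k!\,n)^{1/k}-2\;\le\;u^H(n,r)\;\le\;(k!\,n)^{1/k}+O(\log^2n).$$

*Proof. Upper bound for $k=1$.* Take $\mathcal R$ from Theorem 2 with $\varepsilon=\frac18$. We show that $\mathcal R\cup\mathcal S_1$ has redundancy at most $1$. As in Gill and Wu [11], we combine Gallager's bound with induction on the size of the support.

Let $y$ be a most likely element and let $p=\mu_y$. If $p=1$, no question is needed. If $p<\frac14$, Theorem 2 gives cost at most
$$H(\mu)+\tfrac14+0.087+\tfrac12+\tfrac18<H(\mu)+1.$$
If $\frac14\le p<1$, ask $\{y\}$, and apply induction to the distribution $\mu'$ conditioned on a "no". The cost is at most
$$1+(1-p)\big(H(\mu')+1\big)=H(\mu)+2-\big(p+H(p,1-p)\big).$$
The function $p+H(p,1-p)$ is concave, and is at least $1$ at both $p=\frac14$ and $p=1$. So the cost is at most $H(\mu)+1$.

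*Upper bound for $k\ge2$.* Let $M=\lceil(k!\,n)^{1/k}\rceil+k$, so that $\binom Mk\ge n$. Assign distinct $k$-element sets $D_x\subseteq[M]$ to the elements, and let $Q_i=\{x:i\in D_x\}$. This is the usual construction of codes with small witness sets [4, 9]. We simulate a tree that uses $\mathcal R\cup\mathcal S_1$ by one that uses $\mathcal R\cup\{Q_1,\dots,Q_M\}$.

Keep the set $I$ of indices $i$ for which $Q_i$ has been answered "yes". Stop as soon as $|I|=k$, since then $D_x=I$ identifies $x$. To simulate the question $\{y\}$, ask the questions $Q_i$ with $i\in D_y\setminus I$ one at a time. Either the search stops, or we get a "no", conclude that $x\ne y$, and continue at the no-child.

In each simulated test, every question but the last is answered "yes" and enlarges $I$ to a size below $k$. So an entire search has at most $k-1$ extra questions. By the previous part, the redundancy is at most $k$.

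*Lower bound.* Suppose that a family of $M$ questions has redundancy less than $k+1$. Give an element $y$ probability $1-\tau$, and spread $\tau$ evenly over the others. The entropy tends to $0$ with $\tau$, so $y$ has depth at most $k$ in some tree for $[n]$ that uses the family. Thus the answers to at most $k$ questions distinguish $y$ from all other elements.

For $k=1$, the family contains $\{y\}$ or its complement for every $y$, so $M\ge n$.

For $k\ge2$, regard the $M$ answers as Boolean variables. As $M\ge\log n$, we may assume that $M$ is large. For each $y$ there is a conjunction of exactly $k$ literals, on distinct variables, that holds for the answer vector of $y$ and of no other element. Disjunctions of distinct nonempty sets of these $n$ conjunctions are distinct $k$-SAT functions. Hence $2^n-1\le(1+o(1))2^{M+\binom Mk}$. For large $n$ this gives
$$n\le\binom Mk+M+1\le\binom{M+2}k\le\frac{(M+2)^k}{k!},$$
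as required. ∎

## 5 Tightness of the Gap Bound

Part (a) below shows that the constant in Theorem 2 cannot be reduced. Part (b) follows the counting method of Dagan et al. [5, 6], and we include a proof to have the exponent in exact form. Together with Corollary 6, it places $u^{\mathrm{Opt}}(n,r)$ between $\Omega(n^{s-1})$ and $O(n^s)$ whenever $\frac1{2s}<r<\frac1{2s-1}$.

**Theorem 8.** *Fix a power of two $s$ and a number $r>0$.*

*(a) If $r<\frac1{2s}$ and $\mathcal R\cup\mathcal S_s$ has prolixity at most $r$, then $|\mathcal R|\ge n^{\Omega(1)}$.*

*(b) If $s\ge2$ and $r<\frac1{2s-1}$, then $u^{\mathrm{Opt}}(n,r)=\Omega(n^{s-1})$.*

*Proof.* Let $b=\log(2s)$, and let $n$ be large. We begin with two observations.

First, designate some elements as keys, and suppose they have average depth $\alpha$ in some tree for $[n]$. Then any family of prolixity at most $r$ has a tree for $[n]$ in which their average depth is at most $\alpha+r$. To see this, spread probability $1-\tau$ evenly over the keys and $\tau$ over the rest, and let $\tau\to0$. There are only finitely many trees without unreachable nodes, so one of them works in the limit.

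Second, consider a node $N$ in a tree for $[n]$. Let $j(N)$ be the number of keys reaching $N$, and let $c(N)$ be their total depth measured from $N$. For every integer $i\ge0$,
$$c(N)\ge(i+2)\,j(N)-2^{i+1}+\mathbf 1[\text{a non-key reaches }N].\tag{5}$$
Indeed, $d\ge i+2-2^{i+1-d}$ for every integer $d$. Sum this over the depths of the keys. Their Kraft sum is at most $1$, and is less than $1$ if a non-key reaches $N$. Integrality then gives (5).

*(a)* Fix $M=2^k$ with $k\ge b$ and $1/M<\frac1{2s}-r$, and let $D=M(k+1)$. A *cell* is an intersection of at most $D$ sets, each a member of $\mathcal R$ or the complement of one. Call a cell *thin* if it has at most $Ds+M$ elements. The thin cells cover at most $(2|\mathcal R|+1)^D(Ds+M)$ elements, so it suffices to show that they cover more than $n-M$.

Suppose not, and choose $M$ keys outside all thin cells. The first observation, with $\alpha=k+1/M$, gives a tree using $\mathcal R\cup\mathcal S_s$ whose root has $c<Mk+M/(2s)$. In particular, every key has depth at most $D$.

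If $j(N)>s$, then all questions from $\mathcal S_s$ on the path to $N$ were answered "no". So $N$ is reached by all but at most $Ds$ elements of a cell that contains a key. This cell is not thin, so a non-key reaches $N$.

We now show that every node satisfies
$$c(N)\ge(i+2)\,j(N)-2^{i+1}+2^{i-b}\qquad\text{for all }i\ge b.$$
For $i=b$, use (5) with $i=b$ if $j(N)>s$, and with $i=b-1$ if $j(N)\le s$. For $i>b$, the right side is nonpositive at a leaf. At an internal node, add $j(N)$ to the sum of the inequalities for $i-1$ at its two children. At the root, $i=k$ gives $c\ge Mk+M/(2s)$, a contradiction.

*(b)* Choose any $M=2s-1$ keys. The first observation, with $\alpha=b$, gives a tree whose root has $c<Mb+1$, and so $c\le Mb$. For each child $N$ of the root, put $\sigma(N)=c(N)-b\,j(N)+s$. At the root, $c$ equals $Mb-1$ plus the two values of $\sigma$, so these values sum to at most $1$.

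By (5) with $i=b-2$, both values are nonnegative. If a non-key reaches $N$, then (5) with $i=b-2$ and $i=b-1$ gives $\sigma(N)\ge1+\max(0,j(N)-s)$. So exactly one child is reached by non-keys, and it has at most $s$ keys. The other child is reached by at least $s-1$ keys and by nothing else.

Thus every $M$-element set contains a question, or the complement of a question, of size at least $s-1$. Any one set of that size lies in at most $n^s$ of the $M$-element sets. The number of questions is therefore at least $\binom n{2s-1}/(2n^s)=\Omega(n^{s-1})$. ∎

## 6 Final Comments

Our improvements are asymptotic. The family $\mathcal R$ is chosen at random, and the constant in its size is doubly exponential in $1/\varepsilon$. The families of Dagan et al. are explicit and remain preferable for moderate $n$. A simple explicit family of $n+o(n)$ questions with redundancy $1$ would be of interest.

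We have not determined the second-order term of $u^H(n,1)$. The uniform distribution on eight elements has entropy $3$, but costs $35/8>4$ with equality tests alone. So the remaining questions must divide $[n]$ into classes of size at most seven, which gives
$$n+\log(n/7)\le u^H(n,1)\le n+O(\log^2n).$$

The exact exponent of $u^{\mathrm{Opt}}(n,r)$ for $r\le\frac12$ also remains open.
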